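\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\ph}{\varphi}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\qq}{\mathbf q}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{The $N$-gon in the frame bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Funke and Kudla \cite{FK} on the
indefinite theta series of a geodesic $N$-gon in signature $(m-2,2)$. The proof is a
single application of Stokes' theorem, made on the circle bundle of frames over the
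symmetric space. On this bundle the Kudla--Millson form has an elementary primitive
without singularities. The primitive vanishes along the sides of the $N$-gon, and its
integral at a vertex is a generalized error function written in polar coordinates.
Convergence, the modular completion and the value of the constant $\ww(\CC)$ all follow
from the resulting identity. The interpretation of the coefficients as linking numbers
then reduces to counting sign changes.

\subsection{Indefinite theta series}
The theta series of an indefinite lattice diverges, but it can be made to converge by
weighting its terms with a suitable combination of signs. Zwegers \cite{Zw} showed that,
in signature $(m-1,1)$, the series becomes modular when each sign is replaced by an error
function. The new series is called the modular completion. Alexandrov, Banerjee, Manschot
and Pioline \cite{ABMP1} found the corresponding replacement for a product of two signs,
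\begin{equation}\label{E2}
E_2(c,c';x)=\int_z e^{-\pi|y-\pr_z(x)|^2}\,\sgn(y,c)\,\sgn(y,c')\,dy .
\end{equation}
Here $c$ and $c'$ span a negative plane $z$, $\pr_z$ is the orthogonal projection,
$|y|=|(y,y)|^{1/2}$, and $dy$ is the Euclidean measure on $z$. They treated series built
from four vectors in signature $(m-2,2)$, and in \cite[Appendix C]{ABMP2} they made a
conjecture for $N$ vectors. Nazaroglu \cite{Na} extended their construction to other
signatures.

Kudla \cite{Ku} and Funke and Kudla \cite{FK1,FK2} identified such completions with
integrals of the theta form of Kudla and Millson \cite{KM1,KM2} over compact chains. In
this way \cite{FK} proves a corrected form of the conjecture for $N$ negative vectors.
Zhang \cite{Zh} later gave an elementary argument for the convergence, but not for the
completion.

\subsection{The $N$-gon}
Let $V$ be a real inner product space of signature $(m-2,2)$, let $Q(x)=\frac12(x,x)$, and
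let $L\subset L^\vee$ be a lattice in $V$. Write $D$ for the space of oriented negative
planes in $V$. Let $\CC=(C_j)_{j\in\Z/N\Z}$ be vectors satisfying the
\emph{$N$-gon conditions}
\begin{equation}\label{Ngon}
\begin{aligned}
(C_j,C_j)&<0,\\
(C_j,C_j)(C_{j+1},C_{j+1})-(C_j,C_{j+1})^2&>0,\\
(C_j,C_j)(C_{j-1},C_{j+1})-(C_j,C_{j-1})(C_j,C_{j+1})&<0 .
\end{aligned}
\end{equation}
These force $N\ge3$. By the first two, the oriented span $z_j=[C_j,C_{j+1}]$ lies in $D$,
so the projections $c_\pm$ of $C_{j\pm1}$ to $C_j^\perp$ are negative. The third says that
$(c_-,c_+)>0$. Hence $(t-1)c_-+tc_+$ is negative for $0\le t\le1$, and
\[
\gamma_j(t)=[\,C_j,\ (t-1)C_{j-1}+tC_{j+1}\,]
\]
is a path in $D$ from $z_{j-1}$ to $z_j$ through planes containing $C_j$. The $N$-gon is
the loop $\gamma=\sum_j\gamma_j$. Let $D^+$ be the component of $D$ in which it lies, and
let $S$ be any piecewise smooth $2$-chain in $D^+$ with boundary $\gamma$. We also write
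$S$ for its support, a compact set containing $\gamma$.

With $\sgn(0)=0$ and $\vv$ a negative vector, put
\[
s(x)=\sum_{j=1}^N\sgn(x,C_j)\sgn(x,C_{j+1}),\qquad
\ww(\CC)=-s(\vv),\qquad \varepsilon(x;\CC)=\ww(\CC)+s(x).
\]
For $\tau$ in the upper half plane, let $v=\operatorname{Im}\tau$ and
$\qq=e^{2\pi i\tau}$.

\begin{theo}[Funke--Kudla]\label{main}
The number $\ww(\CC)$ does not depend on $\vv$. For $\mu\in L^\vee/L$, both of the series
\begin{align*}
\vartheta_\mu(\tau,\CC)&=\sum_{x\in\mu+L}\varepsilon(x;\CC)\,\qq^{Q(x)},\\
\hat\vartheta_\mu(\tau,\CC)&=\sum_{x\in\mu+L}
\Big(\ww(\CC)+\sum_{j=1}^NE_2(C_j,C_{j+1};x\sqrt{2v})\Big)\,\qq^{Q(x)}
\end{align*}
converge termwise absolutely. The completion $\hat\vartheta_\mu$ is modular of weight
$\frac m2$, with the transformation law \eqref{modular} below, and
\[
\hat\vartheta_\mu(\tau,\CC)=4\int_S\theta_\mu(\tau,\ph_{KM}).
\]
\end{theo}

Section 2 recalls the theta form $\theta_\mu(\tau,\ph_{KM})$. Section 3 states the local
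version of the theorem, deduces Theorem~\ref{main} from it, and compares the argument with
earlier ones. Section 4 proves everything that Theorem~\ref{main} needs. Linking numbers
are treated in section 5, and section 6 gives examples. No result of \cite{FK,FK1,FK2,Ku}
is assumed, and the only property of $E_2$ that we use is its definition.

\section{Some preliminaries}

\subsection{Planes and frames}
Fix $z_*\in D^+$. The negative planes are the graphs of the linear maps
$A:z_*\to z_*^\perp$ with $|Ay|<|y|$ for all $y\ne0$. These maps form an open convex set,
so $D^+$ is contractible.

For $x\in V$ and $z\in D$, let $R(x,z)=|\pr_z(x)|^2$ and $D_x=\{z\in D\mid x\perp z\}$.
Since $z^\perp$ is positive definite, $D_x$ is empty when $x\ne0$ and $Q(x)\le0$. The
majorant $(x,x)+2R(x,z)$ is positive definite and continuous in $z$. As $S$ is compact,
there is therefore a Euclidean norm on $V$ with
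\begin{equation}\label{majorant}
(x,x)+2R(x,z)\ge\|x\|^2\qquad\text{for all }x\in V,\ z\in S .
\end{equation}

Let $p:F\to D^+$ be the circle bundle whose fiber over $z$ consists of the positively
oriented bases $(e_1,e_2)$ of $z$ with $(e_i,e_j)=-\delta_{ij}$. We call these frames. A
frame in a given plane is determined by $e_1$. Since $D^+$ is contractible, $F$ has a
smooth section. Measuring the angle $\alpha$ from this section identifies $F$ with
$D^+\times\R/2\pi\Z$. A loop in $F$ is thus determined up to free homotopy by its
\emph{degree} $\frac1{2\pi}\oint d\alpha\in\Z$, and a positively oriented fiber has
degree $1$.

\subsection{The theta form}
Let $\nabla e_i$ be the component of $de_i$ in $z^\perp$, and let
$\Omega=(\nabla e_1\wedge\nabla e_2)$, where the values are paired by the inner product.
In the normalization of \cite[\S2.1]{Ku}, the Kudla--Millson form is
$\ph_{KM}(x)=e^{-\pi(x,x)}\ph^0_{KM}(x)$, with
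\begin{equation}\label{KM}
\ph^0_{KM}(x)=\Big(2\,(x,\nabla e_1)\wedge(x,\nabla e_2)-\frac1{2\pi}\,\Omega\Big)\,
e^{-2\pi R(x,z)} .
\end{equation}
The right side is unchanged by rotating the frame, so it is a $2$-form on $D^+$. The theta
form
\[
\theta_\mu(\tau)=\theta_\mu(\tau,\ph_{KM})=\sum_{x\in\mu+L}\ph^0_{KM}(x\sqrt v)\,\qq^{Q(x)}
\]
has weight $\frac m2$, by \cite{KM1}. Explicitly,
\begin{equation}\label{modular}
\theta_\mu(\tau+h)=e^{2\pi ihQ(\mu)}\theta_\mu(\tau),\qquad
\theta_\mu(-1/\tau)=-\frac{(\tau/i)^{m/2}}{|L^\vee/L|^{1/2}}
\sum_{\nu\in L^\vee/L}e^{2\pi i(\mu,\nu)}\,\theta_\nu(\tau),
\end{equation}
where $h=1$ if $L$ is even and $h=2$ in general.

This classical fact is also the source of modularity in \cite{FK}, and it is quickly
checked. The first law is clear. For the second, write $x=x_++x_-\in z^\perp\oplus z$ and
$G_\tau(x)=e^{\pi i\tau|x_+|^2-\pi i\bar\tau|x_-|^2}$. By polarization, each coefficient of
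$\ph^0_{KM}(x\sqrt v)\qq^{Q(x)}$ at $z$ is a fixed linear combination of functions
$H_\tau(x)=(v(x,c)^2-\frac1{4\pi})G_\tau(x)$, with $c$ a unit vector in $z^\perp$. The
Fourier transform of $G_{-1/\tau}$ is $(\tau/i)^{m/2-1}\,i\bar\tau\,G_\tau$.
Differentiating this twice in the direction $c$ shows that the transform of $H_{-1/\tau}$
is $-(\tau/i)^{m/2}H_\tau$. Now apply Poisson summation.

\section{The main result}

We lift $\gamma$ to a loop $\tilde\gamma$ in $F$, made of $2N$ arcs.
\begin{itemize}
\item Over the side $\gamma_j$, keep $e_1=C_j/|C_j|$ fixed. This is possible because every
plane of $\gamma_j$ contains $C_j$.
\item Over the vertex $z_j$, rotate the frame in the positive sense until $e_1$ has moved
from $C_j/|C_j|$ to $C_{j+1}/|C_{j+1}|$. Since $(C_j,C_{j+1})$ is a positively oriented
basis of $z_j$, the angle $\beta_j$ of this rotation lies in $(0,\pi)$.
\end{itemize}
The \emph{rotation number} $k\in\Z$ of $\CC$ is the degree of $\tilde\gamma$. Put
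\[
I^0(x;\CC)=\int_S\ph^0_{KM}(x).
\]
The following is \cite[Theorem 3.1]{FK}, with the adjustments explained in
Remark~\ref{adjust}.

\begin{theo}\label{local}
{\rm(i)} For every $x\in V$,
\[
4\,I^0(x;\CC)=\ww(\CC)+\sum_{j=1}^NE_2(C_j,C_{j+1};x\sqrt2).
\]
{\rm(ii)} The limit $\Phi(x;\CC)=\lim_{r\to\infty}I^0(rx;\CC)$ exists for every $x$, and
\[
4\,\Phi(x;\CC)=\varepsilon(x;\CC)+\sum_{j:\ x\perp z_j}\Big(1-\frac{2\beta_j}\pi\Big).
\]
{\rm(iii)} If $D_x\cap S=\emptyset$, then $\Phi(x;\CC)=\varepsilon(x;\CC)=0$. This applies
to every $x\neq0$ with $Q(x)\le0$.

{\rm(iv)} Let $Q(x)>0$. Then $D^+\setminus D_x$ is a punctured disk bundle over the
contractible space $D^+\cap D_x$, and its fundamental group is canonically $\Z$. If
$(x,C_j)\ne0$ for all $j$, then $\gamma$ avoids $D_x$, and its class in this group is
$\Phi(x;\CC)=\frac14\varepsilon(x;\CC)$.

{\rm(v)} For every choice of $\vv$ we have $\ww(\CC)=4k-N$. Moreover,
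$4-N\le\ww(\CC)\le N-2$.
\end{theo}

\begin{rem}\label{adjust}
Our statements differ from those printed in the arXiv version of \cite{FK} in three small
ways. The argument of $E_2$ in Theorem~\ref{main} is $x\sqrt{2v}$, as in \cite{FK2}, rather
than $x\sqrt2$. The last sum in (ii), which is empty unless $D_x$ contains a vertex, is
omitted there. The class in (iv) is given there as $4\Phi$, whereas it is $\Phi$, in
agreement with the intersection numbers in \cite[\S6]{FK}. The examples of section 6 show
that the last two changes are necessary.
\end{rem}

\begin{cor}
Theorem~\ref{main} holds.
\end{cor}

\begin{proof}
Part (v) gives the independence of $\vv$. If $\varepsilon(x;\CC)\ne0$, then by (iii) there
is a $z\in S$ with $R(x,z)=0$, so $(x,x)\ge\|x\|^2$ by \eqref{majorant}. Hence
$\vartheta_\mu$ is dominated by $2N\sum_x e^{-\pi v\|x\|^2}$. Again by \eqref{majorant},
the terms of the theta form are $O\big((1+v\|x\|^2)e^{-\pi v\|x\|^2}\big)$ uniformly on
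$S$. We may therefore integrate it termwise, and the resulting series converges absolutely.
By (i), that series is $\frac14\hat\vartheta_\mu$. Integrating \eqref{modular} over $S$
gives its transformation law.
\end{proof}

\subsection{Comparison with \cite{FK} and \cite{Zh}}
Funke and Kudla use a primitive of $\ph^0_{KM}(x)$ that lives on $D$ and is singular along
$D_x$. They integrate it along the sides by means of a restriction formula
\cite[Corollary 6.3]{FK2}, the theta integral in signature $(m-2,1)$, and Nazaroglu's
recursion for generalized error functions \cite[Proposition 7.3]{FK2}. The singularity is
handled by a transgression formula, a homotopy in the complement of $D_x$, and the Thom
property \cite[Proposition 6.2]{KM2}. A continuity argument then joins the chambers cut out
by the hyperplanes $C_j^\perp$. Here all of this is replaced by Lemmas~\ref{primitive}
and~\ref{arcs} and one homotopy, which does not depend on $x$.

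Zhang's argument for convergence is a case analysis of the same chambers. It also addresses
null vectors $C_j$ and the necessity of the third condition in \eqref{Ngon}, which are not
part of Theorem~\ref{main} and are not considered here. Zhang reads $s(\vv)$ as a count of
the crossings of $\vv^\perp$ by the polygon in $V$ with vertices $C_j$. This is a close
precursor of the formula $\ww(\CC)=4k-N$.

Several of our ingredients are borrowed. The convergence argument based on
\eqref{majorant} is Kudla's \cite[\S4.6]{Ku}, and the use of the limit $r\to\infty$ to
obtain (iii) and to identify the constant is from \cite{FK}. Frames, and lifts of sides
with one vector fixed, are used in \cite{Ku} to compute with the singular primitive.
Formula \eqref{MQ} below is the rank two Thom form of Mathai and Quillen \cite{MQ}, whose
relation to $\ph_{KM}$ is due to Garcia \cite{Ga} and Branchereau \cite{Br}. Looking for a
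primitive on the circle bundle is the idea of Chern's proof of the Gauss--Bonnet theorem
\cite{Ch}. What appears to be new is the smooth primitive \eqref{eta}, which moves the
whole integral to the vertices.

\section{Proofs}

Fix any $x\in V$. On $F$ define
\[
a=-\sqrt2\,(x,e_1),\qquad b=-\sqrt2\,(x,e_2),\qquad \omega=-(de_1,e_2).
\]
Thus $\pr_z(x\sqrt2)=ae_1+be_2$ and $2R(x,z)=a^2+b^2$. With
$E(b)=2\int_0^be^{-\pi t^2}dt$, consider the smooth $1$-form
\begin{equation}\label{eta}
\eta=-2\,e^{-\pi a^2}\Big(E(b)\,da+\frac1\pi\,e^{-\pi b^2}\,\omega\Big).
\end{equation}

\begin{lem}\label{primitive}
We have $d\eta=4\,p^*\ph^0_{KM}(x)$.
\end{lem}

\begin{proof}
The equations $de_1=\omega e_2+\nabla e_1$ and $de_2=-\omega e_1+\nabla e_2$ give
\[
\sqrt2\,(x,\nabla e_1)=b\,\omega-da,\qquad
\sqrt2\,(x,\nabla e_2)=-a\,\omega-db,\qquad
d\omega=(de_1\wedge de_2)=\Omega .
\]
Substituting in \eqref{KM}, and writing $g=e^{-\pi(a^2+b^2)}$, we find
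\begin{equation}\label{MQ}
\begin{aligned}
p^*\ph^0_{KM}(x)
&=g\,\Big(da\wedge db+(a\,da+b\,db)\wedge\omega-\frac1{2\pi}\,d\omega\Big)\\
&=g\,da\wedge db-\frac1{2\pi}\,d(g\,\omega).
\end{aligned}
\end{equation}
This is $\frac14d\eta$, because $E'(b)=2e^{-\pi b^2}$.
\end{proof}

In particular $\ph^0_{KM}(x)$ is closed. As $D^+$ is contractible, $I^0(x;\CC)$ does not
depend on the choice of $S$.

\begin{lem}\label{arcs}
The integral of $\eta$ equals
\begin{itemize}
\item[(a)] $0$ on the arc of $\tilde\gamma$ over a side $\gamma_j$;
\item[(b)] $E_2(C_j,C_{j+1};x\sqrt2)-1$ on the arc over a vertex $z_j$;
\item[(c)] $-4$ on a positively oriented fiber of $F$.
\end{itemize}
\end{lem}

\begin{proof}
Over a side $e_1$ is constant, so $da=0$ and $\omega=0$. This proves (a).

On the fiber over $z$ we have $de_1=e_2\,d\alpha$, so $\omega=d\alpha$ and
$da=b\,d\alpha$. Writing $|t|=b\sgn(t)+(t-b)\sgn(t)$, we see that
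\[
\int_\R|t|\,e^{-\pi(t-b)^2}dt=b\,E(b)+\frac1\pi\,e^{-\pi b^2}.
\]
Hence, on the fiber,
\[
\eta=-2\Big(\int_\R e^{-\pi|te_2-\pr_z(x\sqrt2)|^2}\,|t|\,dt\Big)\,d\alpha .
\]
Now $|t|\,dt\,d\alpha$ is the area element of $z$ in the polar coordinates $y=te_2$. So the
integral of $\eta$ over a positive rotation through an angle at most $\pi$ is $-2M$, where
$M$ is the mass, for the probability measure $e^{-\pi|y-\pr_z(x\sqrt2)|^2}dy$, of the
region swept out by the line $\R e_2=z\cap e_1^\perp$.

A half turn sweeps out all of $z$, which gives (c). In (b), $e_1$ runs through the unit
vectors between $C_j$ and $C_{j+1}$, so the region is
$\{y\in z_j\mid(y,C_j)(y,C_{j+1})\le0\}$. By \eqref{E2}, we then have
$E_2(C_j,C_{j+1};x\sqrt2)=1-2M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}, parts {\rm(i), (ii), (iii)} and {\rm(v)}]
Choose a piecewise smooth homotopy in $F$ from a fiber traversed $k$ times to
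$\tilde\gamma$. Its projection to $D^+$ is a disk with boundary $\gamma$, which we may use
to compute $I^0$. By Stokes' theorem and the two lemmas,
\begin{equation}\label{key}
4\,I^0(x;\CC)=\int_{\tilde\gamma}\eta-k\int_{\text{fiber}}\eta
=4k-N+\sum_{j=1}^NE_2(C_j,C_{j+1};x\sqrt2)
\end{equation}
for every $x\in V$.

Next we scale $x$. A translation in \eqref{E2} gives
\[
E_2(C_j,C_{j+1};rx)=\int_{z_j}e^{-\pi|y|^2}\sgn(y+rx,C_j)\,\sgn(y+rx,C_{j+1})\,dy .
\]
If $x\perp z_j$, this equals $1-2\beta_j/\pi$ for all $r$. Otherwise it tends to
$\sgn(x,C_j)\sgn(x,C_{j+1})$ as $r\to\infty$, by dominated convergence. (If exactly one of
the two inner products is zero, the limiting integrand is odd.) Therefore $\Phi(x;\CC)$
exists, and
\begin{equation}\label{limit}
4\,\Phi(x;\CC)=4k-N+s(x)+\sum_{j:\ x\perp z_j}\Big(1-\frac{2\beta_j}\pi\Big).
\end{equation}

Suppose that $D_x\cap S=\emptyset$. Then $R(x,\cdot)$ has a positive lower bound on $S$, so
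$\Phi(x;\CC)=0$ by \eqref{KM}. The last sum in \eqref{limit} is empty, since the vertices
lie in $S$. Thus
\begin{equation}\label{outside}
s(x)=N-4k\qquad\text{whenever }D_x\cap S=\emptyset .
\end{equation}
This applies to every negative vector $\vv$, so $\ww(\CC)=4k-N$. Now \eqref{key},
\eqref{limit} and \eqref{outside} give (i), (ii) and (iii).

Finally, take a nonzero $\vv\in z_1$ orthogonal to $C_1$. Two terms of $s(\vv)$ vanish, so
$|4k-N|\le N-2$. This forces $k\ge1$ and completes (v).
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\begin{rem}
At $x=0$, identity \eqref{key} reads $\int_S\Omega=\sum_j\beta_j-2\pi k$. For a convex
polygon in the hyperbolic plane this is the Gauss--Bonnet formula, with the $\beta_j$ as
exterior angles.
\end{rem}

\section{Proof of Theorem~\ref{local}(iv)}

Let $Q(x)>0$, put $\underline x=x/|x|$, and take the base point $z_*$ of section 2.1 in
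$D^+\cap D_x$. Write the map with graph $z$ as $Ay=By+\ell(y)\,\underline x$, where $B$
takes values in $z_*^\perp\cap x^\perp$ and $\ell$ is a linear form on $z_*$. Then $D^+$ is
given by the condition $\ell(y)^2<|y|^2-|By|^2$ for $y\ne0$, and $D_x$ by $\ell=0$. So
$A\mapsto B$ fibers $D^+\setminus D_x$ in punctured open ellipses over the convex set
$D^+\cap D_x$. The fundamental group is therefore infinite cyclic. A generator is the
projection of the loop of frames
\begin{equation}\label{generator}
\big(\cosh(\rho)\,e_1'+\sinh(\rho)\,\underline x,\ \ e_2'\big),
\end{equation}
where $\rho>0$ is fixed and the frame $(e_1',e_2')$ of $z_*$ makes one positive turn.

Rotating a frame through an angle $t$ multiplies $a+ib$ by $e^{-it}$. Hence
\[
f=e^{i\alpha}(a+ib)
\]
is a function on $D^+$, and it vanishes exactly on $D^+\cap D_x$. Along \eqref{generator},
$a+ib$ is a nonzero constant, and the loop has degree $1$, as one sees by letting
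$\rho\to0$. The winding number of $f$ is thus an isomorphism
$\pi_1(D^+\setminus D_x)\to\Z$. It is canonical, since another section of $F$ changes $f$
by a map from the contractible space $D^+$ to the unit circle.

Now assume that no $(x,C_j)$ vanishes, and let $n$ be the number of sign changes in this
cyclic sequence, so that $s(x)=N-2n$. Follow $a+ib$ along $\tilde\gamma$. Over a side, its
real part is a nonzero constant. Over $z_j$, it turns clockwise about $0$ through the angle
$\beta_j<\pi$. So it crosses the imaginary axis once if $(x,C_j)$ and $(x,C_{j+1})$ have
opposite signs, and not at all otherwise. Thus $a+ib$ never vanishes, which means that
$\gamma$ avoids $D_x$. Its $n$ crossings are all clockwise, so its winding number is
$-n/2$. The winding number of $f$ along $\gamma$ is therefore
\[
k-\frac n2=\frac{(4k-N)+(N-2n)}4=\frac14\,\varepsilon(x;\CC),
\]
and this is $\Phi(x;\CC)$ by (ii). \qed

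\section{Examples: regular polygons}

Let $V=\R^3$ with $(x,x)=x_0^2-x_1^2-x_2^2$. For an integer $k$ with $1\le k<N/2$, put
$\beta=2\pi k/N$ and
\[
C_j=(\delta,\ \cos j\beta,\ \sin j\beta).
\]
For $\delta=0$, the left sides of \eqref{Ngon} are $-1$, $\sin^2\beta$ and $-\sin^2\beta$,
and $\tilde\gamma$ runs $k$ times around one fiber. By continuity, $\CC$ satisfies the
$N$-gon conditions and has rotation number $k$ for all small $\delta$. So every value of
$\ww(\CC)$ allowed by Theorem~\ref{local}(v) occurs, as was shown with other examples in
\cite[\S6]{FK}.

Take $N=3$, $k=1$ and $x=(1,0,0)$. For small $\delta>0$, the loop $\gamma$ is an
equilateral triangle going once around its center $D^+\cap D_x$, while
$4\Phi(x;\CC)=\varepsilon(x;\CC)=4$. This confirms the normalization in (iv). For
$\delta=0$ the loop is constant, so $\Phi(x;\CC)=0$, while $\varepsilon(x;\CC)=1$. The
difference is made up by the three vertex terms in (ii), each equal to $-\frac13$.

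\end{document}
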